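\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\Pic{\mathrm{Pic}}
\def\ev{\mathrm{ev}}
\def\oM{\overline{M}}

\subjclass[2020]{Primary : 14H10. Secondary : 14J45.}

\title[Rational curves on del Pezzo threefolds of degree one]
{Rational curves on del Pezzo threefolds \\ of degree one: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

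\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shimizu and Tanimoto that the space of genus $0$ stable maps of degree $d\geq 2$ to a general del Pezzo threefold of degree $1$ has exactly two components. The proof uses only the equation of the threefold, basic deformation theory and Mori's Bend and Break.
\end{abstract}

\maketitle

\section{Introduction}

Since Mori's work \cite{Mori79} it has been known that a smooth Fano variety is covered by rational curves, and a basic problem is to list the components of the spaces parametrizing them. Harris, Roth and Starr \cite{HRS04} did this for general hypersurfaces of low degree by breaking curves into lines. Their induction was extended to smooth cubics in \cite{CS09} and to most general Fano hypersurfaces in \cite{RY19}.

Now let $X$ be a smooth Fano threefold with $\Pic(X)=\bZ H$ and $-K_X=2H$, so that $1\leq H^3\leq 5$. The problem was solved by Starr \cite{Starr00} for $H^3=3$ and by Castravet \cite{Cas04} for $H^3=4$. Lehmann and Tanimoto \cite{LT19} treated all degrees $H^3\geq 2$, with $X$ general when $H^3=2$. The case $H^3=1$ is the following theorem of Shimizu and Tanimoto, and our purpose is to give an elementary proof of it.

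\begin{theo}[{\cite[Theorem 1.1]{ST}}]
\label{theo:main}
Over an algebraically closed field $k$ of characteristic $0$, let $X$ be a general smooth Fano threefold with $\Pic(X)=\bZ H$, $-K_X=2H$ and $H^3=1$. Then for every $d\geq 2$ the space $\oM_{0,0}(X,d)$ has exactly two irreducible components $\cR_d$ and $\cN_d$. A general member of $\cR_d$ has irreducible domain and is birational onto its image. Every member of $\cN_d$ is a stable map of degree $d$ onto a line of $X$.
\end{theo}

The proof in \cite{ST} draws on three substantial results: the Movable Bend and Break lemma and the classification of $a$-covers for Fano threefolds, both from \cite{BLRT}, and Tikhomirov's theorem on the surface of lines and its Abel--Jacobi map \cite{T}. The case $d=2$ needs in addition the adjunction theory of surfaces, monodromy of type $E_8$, and a study of pairs of lines meeting two or three times. Later, Burke and Jovinelly \cite{BJ} classified the families of free curves on all smooth complex Fano threefolds, building on \cite{BLRT} and referring to \cite{ST} for the present case. Okamura \cite{Oka} treated del Pezzo manifolds of higher dimension. None of these results is used below.

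The main new step concerns the curve $D_\ell$ of lines meeting a general line $\ell$. There are $60$ lines through a general point of $X$, so $D_\ell$ has degree $59$ over $\ell$. If $X$ is allowed to vary, pairs of incident lines form an irreducible family, because containing such a pair is a linear condition on the equation of $X$. Hence the components of $D_\ell$ are Galois conjugate, and their number divides $59$. The image of $\ell$ under the involution of $X$ meets $\ell$ in three points, and by conjugacy each component of $D_\ell$ must contain one of the three resulting points. So $D_\ell$ is irreducible. The same conjugacy principle shows that conics break, and the theorem then reduces to a computation in a commutative semigroup with $60$ generators.

Several ingredients come from earlier work. The curve $D_\ell$, the three points just mentioned, and the use of members of $|H|$ to study conics all appear in \cite{ST}, where the three points are an obstacle to a Hodge index argument. The number $60$ is well known, and the description of the lines through a point as a weighted complete intersection is that of Hwang and Kim \cite{HK15}. The dimension estimate of Proposition~\ref{prop:fibers} is essentially \cite[Theorem 7.6]{LT19}, and we reprove it by the induction of \cite{HRS04} and \cite{CS09}. Conjugacy of components is a standard device. The semigroup repackages the rearrangement of trees of free curves found in \cite{HRS04}, \cite[Section 5]{LT19} and \cite{BJ}.

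\

The paper is arranged as follows. Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:low} treats lines and conics, and it is the only place where conditions of generality are imposed on $X$. Section~\ref{sec:higher} proves Theorem~\ref{theo:main}. Section~\ref{sec:applications} records what the proof says about curves through a general point.

\

\noindent
{\bf Notation}: Varieties are integral, and a component is an irreducible component unless we say otherwise. Degrees of curves on $X$ are measured by $H$. We write $\oM_{0,n}(X,d)$ for the coarse space of $n$-pointed genus $0$ stable maps of degree $d$. Its {\it boundary} is the locus of maps with reducible domain. The fiber of $\ev:\oM_{0,1}(X,d)\to X$ over $p$ is denoted by $F_d(p)$. A {\it line} is a point of $\oM_{0,0}(X,1)$, which we identify with its image.

\section{Preliminaries}
\label{sec:prelim}

Let $Y$ be a smooth projective variety. A genus $0$ stable map $f:C\to Y$ is {\it free} if $f^*T_Y$ is globally generated on every component of $C$. We use the following standard facts, for which see \cite[II.1 and II.3]{Kollar} and \cite{FP}.

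\begin{enumerate}
\item[(F1)] Every component of $\oM_{0,n}(Y,\beta)$ has dimension at least $-K_Y\cdot\beta+\dim Y-3+n$.
\item[(F2)] The free maps form an open subset. Along it the moduli stack is smooth of the dimension in (F1), and evaluation at a marked point is a smooth morphism. In particular a connected family of free maps lies in one component and meets no other. The same holds inside a fiber of the evaluation map.
\item[(F3)] The non-free maps $\bP^1\to Y$ of a given degree all lie in one proper closed subset of $Y$. A general deformation of a free map $\bP^1\to Y$ avoids a given closed subset of codimension at least $2$.
\item[(F4)] An irreducible closed subset of $\oM_{0,n}(Y,\beta)$ which meets the boundary does so in codimension at most $1$. Indeed, the boundary is the preimage of the boundary divisor in a space of stable maps to $\bP^N$, and that space is $\bQ$-factorial.
\end{enumerate}

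We need Mori's Bend and Break in a form that allows multiple covers (compare \cite{HRS04}).

\begin{lemm}
\label{lemm:bb}
Let $Z\subset\oM_{0,0}(Y,\beta)$ be a closed subset disjoint from the boundary.
\begin{enumerate}
\item If all members of $Z$ lie in a subvariety of dimension $n$, then $\dim Z\leq 2n-2$.
\item If all members of $Z$ pass through one point, then $\dim Z\leq \dim Y-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
By counting dimensions, it suffices to show that only finitely many members of $Z$ pass through two given distinct points. Otherwise $Z$ contains a complete irreducible curve of such maps.

Suppose their images sweep out a surface. After a base change we obtain a ruled surface with a morphism onto this surface which contracts two disjoint sections. Both sections then have negative self-intersection. But the self-intersections of two disjoint sections add up to $0$.

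So the maps are covers, of some degree $r$, of a fixed curve. This gives a complete curve in the complement of the boundary of $\oM_{0,0}(\bP^1,r)$. That complement is affine, being the quotient by $\mathrm{PGL}_2$ of the affine variety $\bP^{2r+1}\setminus\{\text{resultant}=0\}$. This is a contradiction.
\end{proof}

The next lemma is the conjugacy principle mentioned in the introduction.

\begin{lemm}
\label{lemm:conjugate}
Let $V\to T$ be a dominant morphism of varieties.
\begin{enumerate}
\item If a constructible subset $W\subset V$ dominates $T$, then for general $t\in T$ every component of $V_t$ meets $W$.
\item Suppose that $V\to T$ factors through a dominant generically finite morphism $V\to U$, where $U$ is a variety with irreducible fibers over $T$. Then for general $t\in T$ all components of $V_t$ have the same degree over $U_t$.
\end{enumerate}
\end{lemm}

\begin{proof}
After shrinking $T$, there is a finite \'etale Galois cover $T'\to T$ such that the components $V_1,\dots,V_r$ of $V\times_TT'$ cut out exactly the components of each fiber. The Galois group permutes the $V_i$ transitively, since $V$ is irreducible. The preimage of $W$ is Galois stable and meets some $V_i$ in a set dominating $T'$, so it meets every $V_i$ in such a set. Likewise all the $V_i$ have the same degree over $U\times_TT'$.
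\end{proof}

\section{Lines and conics on del Pezzo threefolds of degree $1$}
\label{sec:low}

The smooth Fano threefolds with $\Pic(X)=\bZ H$, $-K_X=2H$ and $H^3=1$ are the smooth sextics
\[
X=\{z^2=y^3+a_4(x)y+a_6(x)\}\subset\bP(1,1,1,2,3),\qquad H=\cO_X(1),
\]
where $a_i$ is a form of degree $i$ in $x=(x_0,x_1,x_2)$; see \cite[Chapter 3]{IP}. Let $B$ be the open set of pairs $(a_4,a_6)$ for which $X$ is smooth, and let $\cX=\{(X,p)\mid p\in X\}\to B$ be the universal family. We call $X$ general if it belongs to a suitable dense open subset of $B$. Let $\iota$ be the involution $z\mapsto -z$.

The net $|H|$ has a single base point $o=\{x=0\}$ and defines a morphism $\pi:X\setminus\{o\}\to\bP^2$. The closures of its fibers are Weierstrass cubics, and a general one is an elliptic curve by generic smoothness. A general $S\in|H|$ is a smooth del Pezzo surface with $-K_S=H|_S$. A line on a smooth $S\in |H|$ has anticanonical degree $1$ there, so it is not free on $S$. By (F3), {\it a smooth member of $|H|$ contains only finitely many lines}.

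\begin{defi}
A {\it lift} of a reduced plane curve $\Gamma$ is a section of $\pi$ over $\Gamma$. For $e=1,2$, let $I_e$ be the space of pairs $(X,C)$, where $X\in B$ and $C\subset X$ is a lift of a reduced plane curve of degree $e$.
\end{defi}

On a line through $o$ the $x_i$ are sections of $\cO_{\bP^1}(1)$ with a common zero, so the line is the closure of a singular fiber of $\pi$. Such lines move in dimension at most $1$. Every other line $\ell$ is a lift of the line $\pi(\ell)\subset\bP^2$, and it lies on a unique $S_\ell\in|H|$.

\begin{lemm}
\label{lemm:lifts}
The space $I_e$ is an open subset of an iterated affine bundle over the space of reduced plane curves of degree $e$. In particular its base change to any variety is irreducible or empty.
\end{lemm}

\begin{proof}
A lift of $\Gamma$ is a pair of sections $y\in H^0(\cO_\Gamma(2))$ and $z\in H^0(\cO_\Gamma(3))$ with
\[
a_6|_\Gamma=z^2-y^3-a_4|_\Gamma\, y.
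\]
The restriction $H^0(\cO_{\bP^2}(6))\to H^0(\cO_\Gamma(6))$ is surjective. So we may choose $\Gamma,y,z,a_4$ freely, and $a_6$ then ranges over an affine space of constant dimension. Smoothness of $X$ is an open condition.
\end{proof}

We now count the lines through a general point, as in \cite{HK15}. The normal bundle $N$ of a free lift $\ell$ of a line is globally generated of degree $0$, hence trivial. Thus
\begin{equation}
\label{eq:normal}
H^0(\ell,N(-p))=H^1(\ell,N(-p))=0\qquad\text{for all }p\in\ell.
\end{equation}

\begin{lemm}
\label{lemm:sixty}
Exactly $60$ lines pass through a general point $p\in X$, and they are free lifts.
\end{lemm}

\begin{proof}
The fiber of $\pi$ through $p$ is smooth, so the lines through $p$ are lifts. They are free by (F3), and they form a finite reduced scheme by \eqref{eq:normal}. Choose coordinates with $p=(1,0,0,y_0,z_0)$, and substitute
\[
t\mapsto(1,\ u_1t,\ u_2t,\ y_0+y_1t+y_2t^2,\ z_0+z_1t+z_2t^2+z_3t^3)
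\]
into the equation of $X$. The coefficients of $t,\dots,t^6$ define a subscheme $Z\subset\bA^7$. They are homogeneous of degrees $1,\dots,6$ when $u_1,u_2,y_1,y_2,z_1,z_2,z_3$ have weights $1,1,1,2,1,2,3$.

A nonzero solution has $(u_1,u_2)\neq0$, since every map from $\bA^1$ to an elliptic curve is constant. So $\bG_m$ acts freely on $Z\setminus\{0\}$, and the quotient is the scheme of lines through $p$. By the weighted B\'ezout theorem its length is $6!/(2\cdot2\cdot3)=60$.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}
\label{prop:incident}
Let $X$ be general, and let $\ell_1,\dots,\ell_{60}$ be the lines through a general point $p\in X$. For each $i$ there is an irreducible curve $D_{\ell_i}$ which parametrizes pairs $(q,m)$, with $q\in\ell_i$ and $m$ a free line through $q$, and which contains $(p,\ell_j)$ for all $j\neq i$.
\end{prop}

\begin{proof}
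Let $T\subset I_1$ be the open set of pairs $(X,\ell)$ such that $\ell$ is free, $S_\ell$ is smooth and $z|_\ell\neq0$. Each condition holds somewhere on $I_1$: the first by Lemma~\ref{lemm:sixty}, the second for a $(-1)$-curve on a smooth member of $|H|$, and the third by the proof of Lemma~\ref{lemm:lifts}. So $T$ is dense in the variety $I_1$. It is stable under $\iota$.

Let $U=\{(X,\ell,q)\mid (X,\ell)\in T,\ q\in\ell\}$. The map $U\to\cX$ is \'etale by \eqref{eq:normal}. In particular $\dim U=\dim\cX$, so the lines parametrized by a proper closed subset of $I_1$ do not dominate $\cX$. Therefore:
\begin{itemize}
\item[$(*)$] given a dense open subset of $T$, it contains all $60$ lines through $p$ when $(X,p)$ is general.
\end{itemize}
Hence $U\to\cX$ has degree $60$. Let
\[
V=\{(X,\ell,q,m)\mid (X,\ell),(X,m)\in T,\ \ell\neq m,\ q\in\ell\cap m\}
\]
be the complement of the diagonal in $U\times_\cX U$. The first projection $V\to U$ is \'etale of degree $59$. So the fiber $D_\ell$ of $V\to T$ over $(X,\ell)$ is a smooth curve, \'etale over $\ell$, and its degree over $\ell$ is $59$ for general $(X,\ell)$. By $(*)$ it suffices to show that $D_\ell$ is irreducible for general $(X,\ell)$.

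We first check that $V$ is irreducible. Let $V_0\subset V$ be the open subset where $\pi(\ell)\neq\pi(m)$. A point of $V_0$ amounts to an ordered pair of distinct lines in $\bP^2$, a threefold $X$, and a lift to $X$ of the union of the two lines, subject to open conditions. So $V_0$ is irreducible by Lemma~\ref{lemm:lifts}. A point $(q,m)\in D_\ell$ outside $V_0$ has $m\subset S_\ell$. Since $S_\ell$ contains finitely many lines, each curve $D_\ell$ has only finitely many such points. Thus $V_0$ is dense in $V$.

Let $r$ be the number of components of a general $D_\ell$. They have equal degrees over $\ell$ by Lemma~\ref{lemm:conjugate}(2), so $r$ divides $59$. Now consider
\[
W=\{(X,\ell,q,m)\in V\mid m=\iota(\ell)\}.
\]
The set $\ell\cap\iota(\ell)$ is the zero set of the nonzero cubic form $z|_\ell$. So $W$ meets every $D_\ell$ in at least one and at most three points. By Lemma~\ref{lemm:conjugate}(1), each component of a general $D_\ell$ contains one of these points. The components are disjoint because $D_\ell$ is smooth, so $r\leq3$. As $59$ is prime, $r=1$.
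\end{proof}

\begin{coro}
\label{coro:lines}
Let $X$ be general. Then $\cR_1=\oM_{0,0}(X,1)$ is an irreducible surface. There is a finite set $\Sigma\subset X$ such that $F_1(p)$ is finite for $p\notin\Sigma$ and has dimension at most $1$ for $p\in\Sigma$.
\end{coro}

\begin{proof}
Each component of $\cR_1$ has dimension at least $2$ by (F1), so its general member is a lift. This member is free, because $T$ is dense in a general fiber of $I_1\to B$. So each component is a surface and contains one of $\ell_1,\dots,\ell_{60}$. By Proposition~\ref{prop:incident} any two of these lines lie in a connected family of free lines. Hence $\cR_1$ is irreducible by (F2).

The space $\oM_{0,1}(X,1)$ is a $\bP^1$-bundle over $\cR_1$, and it is generically finite over $X$. No surface in it is mapped into a curve of $X$. Indeed, such a surface cannot dominate $\cR_1$, by (F3). Nor can it be the preimage of a curve in $\cR_1$, since a curve of $X$ contains finitely many lines. So the union of the positive dimensional components of fibers of $\ev$ is a closed set of dimension at most $1$, that is, a finite union of contracted curves. We let $\Sigma$ be its image.
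\end{proof}

We close this section with conics, whose degree is too small for a direct use of Bend and Break on $X$.

\begin{prop}
\label{prop:conics}
Let $X$ be general. Then every component $M$ of $\oM_{0,0}(X,2)$ meets the boundary.
\end{prop}

\begin{proof}
The space $I_2$ is irreducible, and its locus of reducible lifts dominates $B$ because $V_0$ does. By Lemma~\ref{lemm:conjugate}(1), every component of the fiber of $I_2$ over $X$ contains a reducible lift.

Suppose that $M$ misses the boundary. If $f^*x_0,f^*x_1,f^*x_2$ form a basis of $H^0(\cO_{\bP^1}(2))$ for a general $f\in M$, then $f$ is a lift of a smooth conic. In that case $M$ is the closure of the image of a component of the above fiber. So $M$ meets the boundary, a contradiction.

Hence every member of $M$ lies on some $S\in|H|\cong\bP^2$. By Lemma~\ref{lemm:bb}(1), the members lying on a given $S$ form a set of dimension at most $2$. Since $\dim M\geq4$, a general $S$, which is smooth, carries an irreducible two dimensional family of them. This family sweeps out $S$, again by Lemma~\ref{lemm:bb}(1). So its general member $C$ is free on $S$, and it moves on $S$ in dimension $-K_S\cdot C-1=1$ by (F2). This is a contradiction.
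\end{proof}

\section{Rational curves of higher degree}
\label{sec:higher}

From now on $X$ is a fixed threefold satisfying the conclusions of Section~\ref{sec:low}. Set $\epsilon(p)=1$ for $p\in\Sigma$ and $\epsilon(p)=0$ otherwise. We begin with the dimension estimate.

\begin{prop}[{cf. \cite{CS09} and \cite[Theorem 7.6]{LT19}}]
\label{prop:fibers}
For all $d\geq1$ and $p\in X$, the fiber $F_d(p)$ has dimension at most $2d-2+\epsilon(p)$, and its boundary has dimension at most $2d-3+\epsilon(p)$.
\end{prop}

\begin{proof}
For $d=1$ the boundary is empty and Corollary~\ref{coro:lines} applies. Let $d\geq2$ and argue by induction. Cutting the domain at a node, we see that the boundary of $F_d(p)$ is covered by the images of the spaces
\[
\cC\times_X\oM_{0,1}(X,b),\qquad a+b=d,\quad a,b\geq1,
\]
where $\cC\subset\oM_{0,2}(X,a)$ is the universal curve over $F_a(p)$. We have $\dim\cC\leq2a-1+\epsilon(p)$. The preimage of $\Sigma$ in $\cC$ has finite fibers over $F_a(p)$ away from the boundary, so its dimension is at most $2a-2+\epsilon(p)$. Treating separately the parts over $X\setminus\Sigma$ and over $\Sigma$, we bound the dimension of the fiber product by
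\[
\max\{(2a-1)+(2b-2),\ (2a-2)+(2b-1)\}+\epsilon(p)=2d-3+\epsilon(p).
\]
By (F4), a component of $F_d(p)$ meeting the boundary has dimension at most $2d-2+\epsilon(p)$. Any other component is finite over its image in $\oM_{0,0}(X,d)$, so it has dimension at most $2\leq2d-2$ by Lemma~\ref{lemm:bb}(2).
\end{proof}

\begin{coro}
\label{coro:free}
Every component $M$ of $\oM_{0,0}(X,d)$ has dimension $2d$, and its general member is free with irreducible domain. If $d\geq2$, then $M$ also contains a free map with reducible domain.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:fibers}, the boundary of $\oM_{0,1}(X,d)$ has dimension at most $2d$, and so does the preimage under $\ev$ of any proper closed subset of $X$. With (F3) this gives
\begin{equation}
\label{eq:nonfree}
\dim\{f\in\oM_{0,1}(X,d)\mid f\text{ is not free or lies in the boundary}\}\leq2d.
\end{equation}
The corresponding locus in $\oM_{0,0}(X,d)$ has dimension at most $2d-1$. The first assertion now follows from (F1) and (F2).

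If $d\geq 2$ then $M$ meets the boundary. For $d=2$ this is Proposition~\ref{prop:conics}, and for $d\geq3$ it follows from Lemma~\ref{lemm:bb}(1) because $2d>4$. By (F4) the intersection has dimension $2d-1$. The boundary is covered by the images of the spaces $\oM_{0,1}(X,a)\times_X\oM_{0,1}(X,b)$ with $a+b=d$ and $a,b\geq1$. By \eqref{eq:nonfree} and Proposition~\ref{prop:fibers}, the pairs whose first member is not free form a set of dimension at most
\[
\max\{2a+(2b-2),\ (2a-1)+(2b-1)\}=2d-2,
\]
where the two terms again come from $X\setminus\Sigma$ and $\Sigma$. The same bound holds for the second member. So some boundary point of $M$ is free.
\end{proof}

Next we introduce the semigroup. Let $\cF_d\subset\oM_{0,1}(X,d)$ be the free locus and let $\cF_d(p)$ be its fiber over $p$. For $g\in\cF_a(p)$ and $h\in\cF_b(p)$, attach the domains of $g$ and $h$ at their marked points to a copy of $\bP^1$ which is contracted to $p$ and carries a new marked point. We call the result $g*h$. This defines a morphism $\cF_a\times_X\cF_b\to\cF_{a+b}$.

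Let $\Lambda_d(p)$ be the set of connected components of $\cF_d(p)$. By (F2) they are irreducible. The operation $*$ induces a commutative addition on $\coprod_{d\geq1}\Lambda_d(p)$. It is associative, because $(g*h)*h'$ and $g*(h*h')$ are joined by a family of free maps in which the contracted part varies over $\oM_{0,4}$.

\begin{lemm}
\label{lemm:generators}
Fix $d\geq2$. For general $p$, every element of $\Lambda_d(p)$ is a sum of two elements of lower degree.
\end{lemm}

\begin{proof}
Let $V$ be a connected component of $\cF_d$; it is a variety by (F2). Forgetting the marked point is proper with connected fibers, so $V$ is the preimage of the free locus of a component $M$ of $\oM_{0,0}(X,d)$. By Corollary~\ref{coro:free}, $M$ has a free member with reducible domain. Cutting it at a node gives $g\in\cF_a$ and $h\in\cF_b$ with $g*h\in V$. The pairs $(g,h)$ with this property form a nonempty open subset of $\cF_a\times_X\cF_b$, which dominates $X$ by (F2). Apply Lemma~\ref{lemm:conjugate}(1) to $V\to X$, taking for $W$ the image of this open subset.
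\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix $d\geq2$ and a general point $p\in X$. Let $e_1,\dots,e_{60}\in\Lambda_1(p)$ be the classes of the lines $\ell_1,\dots,\ell_{60}$ through $p$. By Lemma~\ref{lemm:generators} in degrees $2,\dots,d$, every element of $\Lambda_d(p)$ is a sum of $d$ of these classes.

Mark $\ell_i$ at $p$. For $(q,m)\in D_{\ell_i}$, attach $m$ to $\ell_i$ at $q$, inserting a contracted component when $q=p$. This gives a morphism $D_{\ell_i}\to\cF_2(p)$ which sends $(p,\ell_j)$ to $\ell_i*\ell_j$. By Proposition~\ref{prop:incident},
\[
e_i+e_j=e_i+e_{j'}\qquad\text{whenever }j,j'\neq i.
\]
So all sums $e_i+e_j$ with $i\neq j$ are equal to a single element $c$. For distinct $i,j,j'$ we get
\[
c+e_j=e_i+e_{j'}+e_j=c+e_{j'}.
\]
Hence every sum of $d$ generators which involves two different ones equals $c+(d-2)e_1$, and
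\begin{equation}
\label{eq:classes}
\Lambda_d(p)=\{de_1,\ \dots,\ de_{60},\ c+(d-2)e_1\}.
\end{equation}
By (F2), each element of $\Lambda_d(p)$ maps into a unique component of $\oM_{0,0}(X,d)$. Every component arises in this way, since by Corollary~\ref{coro:free} it has a free member through $p$.

Let $\cN_d$ be the locus of stable maps which factor through a line $\bP^1\to X$. It is the image, under a generically injective morphism, of a bundle over the irreducible surface $\cR_1$ with fiber $\oM_{0,0}(\bP^1,d)$. This fiber is complete and irreducible of dimension $2d-2$. So $\cN_d$ is closed and irreducible of dimension $2d$, and it is a component by Corollary~\ref{coro:free}. It is the component determined by each $de_i$. Let $\cR_d$ be the component determined by $c+(d-2)e_1$. It contains a map with image $\ell_1\cup\ell_2$, so $\cR_d\neq\cN_d$. By \eqref{eq:classes} there are no other components.

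A general member of $\cR_d$ has irreducible domain and is not in $\cN_d$. If it were not birational onto its image, it would be an $r$-fold cover of a rational curve of degree $s$, where $rs=d$ and $r,s\geq2$. By Corollary~\ref{coro:free} such covers move in dimension at most
\[
2s+2r-2=2d-2(r-1)(s-1)<2d.
\]
Since $\dim\cR_d=2d$, its general member is birational onto its image.
\end{proof}

\section{Applications}
\label{sec:applications}

The consequences of Theorem~\ref{theo:main} for Geometric Manin's conjecture and for Gromov--Witten invariants are explained in \cite[Section 5]{ST}. We record one more statement. In \cite{ST} it is an input to the induction, obtained from the classification of $a$-covers, whereas here it falls out of the proof.

\begin{coro}
Let $X$ be general, let $d\geq2$, and let $\cR_d^{(1)}$ be the component of $\oM_{0,1}(X,d)$ over $\cR_d$. Then a general fiber of $\ev:\cR_d^{(1)}\to X$ is irreducible.
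\end{coro}

\begin{proof}
The fiber over a general point $p$ has pure dimension $2d-2$, so free maps are dense in it by \eqref{eq:nonfree}. Its free locus is the union of those elements of $\Lambda_d(p)$ which map into $\cR_d$. By \eqref{eq:classes} the only such element is $c+(d-2)e_1$.
\end{proof}

\end{document}
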